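\documentclass[]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\vu}{\mathbf{u}}\newcommand{\vv}{\mathbf{v}}\newcommand{\vw}{\mathbf{w}}
\newcommand{\vp}{\mathbf{p}}\newcommand{\vq}{\mathbf{q}}\newcommand{\vy}{\mathbf{y}}
\newcommand{\ve}{\mathbf{e}}\newcommand{\vd}{\mathbf{d}}\newcommand{\vc}{\mathbf{c}}
\newcommand{\vf}{\boldsymbol{\phi}}\newcommand{\bz}{\mathbf{0}}
\newcommand{\M}{\mathcal{M}}\newcommand{\F}{\mathcal{F}}\newcommand{\Ad}{\mathcal{A}}
\newcommand{\En}{\mathcal{E}}\newcommand{\N}{\mathcal{N}}\newcommand{\Lin}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}\newcommand{\bA}{\mathbb{A}}
\newcommand{\res}{\operatorname{res}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
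\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]

\title{Stable projections and exactly constrained accelerated gradient flows for non-convex variational minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tangent space iterations for non-convex constraints face a choice. One can project onto the constraint, which is known to be stable only for special energies and meshes or for small steps. Or one can omit the projection and accept a constraint violation that depends on the step size. We remove this choice for pointwise constraints. For unit vector fields, we prove that nodal projection raises the energy by at most a fixed multiple of the squared $H^1$ norm of the tangential increment. This holds for every elliptic quadratic energy, every shape-regular mesh and every polynomial degree, and a weighted version holds for every closed target manifold. For unit vector fields we then construct an accelerated scheme with one linear solve per step, exactly admissible iterates, an energy law, and a step size independent of the mesh size $h$. From any initial state it reaches the residual $\varepsilon$ in $\mathcal O(\varepsilon^{-2})$ steps, uniformly in $h$. Near a smooth solution with stability constant $\mu$ it attains the $H^1$ error $\mathcal O(h)$ in $\mathcal O(\mu^{-1/2}|\log h|)$ steps. For the metric constraint of prestrained plates the scheme is stable for steps $s\lesssim h^{1/2}$, and no consistent projection is stable beyond this threshold.

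\vspace{0.3cm}
\noindent{\it Keywords\/}: Accelerated gradient flow, quadratic constraint, nodal projection, angle condition, energy stability, error estimate

\vspace{0.3cm}
\noindent\textit{2020 Mathematics Subject Classification}: 65K10, 65N12, 65N30.
\end{abstract}

\section{Introduction}
\subsection{Context and background}

Equilibria of liquid crystals, ferromagnets and thin elastic sheets are described by problems of the form
\begin{equation}\label{eq:min}
\underset{\vu\in\Ad}{\operatorname{minimize}}\;E[\vu]:=\frac12\M(\vu,\vu),\qquad \Ad:=\{\vu\in U_D: B(\vu,\vu)=\vu_c\},
\end{equation}
where $\M$ and $B$ are symmetric and bilinear, and $U_D$ encodes the boundary conditions. The main instances are the unit length constraint $|\vu|^2=1$ and the metric constraint $\nabla\vu^T\nabla\vu=A$. The standard solvers compute an increment $\vv$ from a linear problem on the tangent space $\F_\vu=\{\vv:B(\vu,\vv)=0\}$. The point $\vu+s\vv$ then lies outside $\Ad$, and there are two ways to proceed.

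The first way, due to Alouges \cite{Al97}, is to project back. It rests on the inequality
\begin{equation}\label{eq:classical}
E\big[(\vu+\vv)/|\vu+\vv|\big]\le E[\vu+\vv]
\end{equation}
for the Dirichlet energy. Bartels \cite{Ba05} proved \eqref{eq:classical} for linear elements on weakly acute meshes and showed that it can fail on other meshes. The argument needs a sign condition on the stiffness matrix, so it does not extend to general anisotropic energies or to higher order elements. Projection methods have therefore been analyzed under an angle condition or with mesh-dependent steps; see \cite{Al08,Ba10} and the discussion in \cite{ABRW}. Recent stability and error estimates for a projection method, for the isotropic harmonic map heat flow, are given in \cite{CY}.

The second way is to omit the projection \cite{Ba13,Ba16}. This is unconditionally stable, but it leaves a constraint violation $\mathcal O(s)$. Akrivis, Bartels and Palus \cite{ABP} improved this to $\mathcal O(s^2)$ under a discrete regularity condition, and \cite{ABRW} treats midpoint schemes. An unconstrained variant of the linear systems is studied in \cite{BBP}. Following \cite{DGY}, Dong, Gong, Xie and Yang \cite{DGXY} discretized the accelerated flow
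\begin{equation}\label{eq:flow}
(\ddot\vu,\vf)_U+\frac{\alpha}{t}(\dot\vu,\vf)_U+\M(\vu,\vf)=0\quad\text{for all }\vf\in\F_\vu,\qquad\dot\vu\in\F_\vu,
\end{equation}
by BDF formulas. They obtained the violation $\mathcal O(s^2)$ unconditionally, and $\mathcal O(s^3)$ or $\mathcal O(s^4)$ under discrete regularity. In all these methods, higher accuracy requires smaller steps. The authors of \cite{DGXY} motivate their approach by the lack of a stable projection on general meshes and for plates. They leave error estimates for the trajectories as an open problem.

Exact constraints can also be obtained from nonlinear systems. For plates, Keith and Marazzato \cite{KM} recently did this with a proximal Galerkin method, and observed mesh-independent iteration numbers in experiments. We ask what can be proved with one linear solve per step.

\subsection{Contribution and structure of the paper}

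Our starting point is that \eqref{eq:classical} is more than one needs. Section \ref{sec:pre} fixes the setting. In Section \ref{sec:proj} we prove that the nodal projection $\Pi$ satisfies
\begin{equation}\label{eq:main}
E[\Pi(\vu+\vv)]\le E[\vu+\vv]+C\|\nabla\vv\|_{L^2}^2
\end{equation}
for all tangential $\vv$, however large (Theorem \ref{thm:proj}). The constant depends only on ellipticity, shape regularity and the polynomial degree. The defect in \eqref{eq:main} has the same form as the numerical dissipation of an implicit step. Hence the classical projection scheme becomes unconditionally energy stable on all shape-regular meshes after a change of one coefficient (Corollary \ref{cor:theta}). Theorem \ref{thm:general} gives a version for arbitrary closed targets and for the full Oseen--Frank energy.

Section \ref{sec:acc} introduces a discretization of \eqref{eq:flow} with exactly admissible iterates $\vy^n$. It absorbs the projection error without adding linear friction, so acceleration is retained. For a step size independent of the mesh and of the initial state, Theorem \ref{thm:stab} gives an energy law and a mesh-independent bound on the sum of the squared residuals. Theorem \ref{thm:error} then gives
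\begin{equation}\label{eq:introerror}
\|\vy^n-\vu^*\|_{H^1}\le C\big(h+(1+\gamma)^{-n/4}\big),\qquad\gamma\sim\sqrt\mu,
\end{equation}
near a smooth solution $\vu^*$ with stability constant $\mu$. The step size contributes no error. In two dimensions the admissible neighborhood of $\vu^*$ is independent of $h$; in three dimensions its radius is of order $h^{1/2}$. For the modified scheme, this is a local answer to the question on error estimates in \cite{DGXY}.

Section \ref{sec:plates} treats plates. The scheme is energy stable with exact nodal constraints for $s\lesssim h^{1/2}$ (Theorem \ref{thm:plates}). Theorem \ref{thm:lower} shows that this threshold is sharp. In particular, no analogue of \eqref{eq:main} holds for the isometry constraint, however a consistent projection is designed.

Some ingredients are borrowed. The midpoint identity \eqref{eq:length} is from \cite{ABRW}. The use of kinetic dissipation to control second differences follows \cite{DGXY}. Our flow metric has the contraction property that \cite{Ba05} derives from the angle condition. Deducing residual bounds from a quadratic upper bound along a retraction is standard in Riemannian optimization \cite{BAC}; what is new here is the independence of the mesh. Error estimates for discrete harmonic maps themselves are known \cite{BPW}.

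\section{Preliminaries}\label{sec:pre}
\subsection{Assumptions and examples}

\begin{assumption}\label{as:mesh}
The set $\Omega\subset\R^d$ is a bounded polyhedral Lipschitz domain, and $\{\mathcal T_h\}$ is a shape-regular family of conforming simplicial meshes. The fixed Dirichlet boundary $\Gamma_D\neq\emptyset$ is a union of faces. The space $V_h$ consists of the continuous $\R^m$-valued piecewise polynomials of degree $k\ge1$, and $V_h^0$ of those vanishing on $\Gamma_D$.
\end{assumption}

\begin{assumption}\label{as:energy}
We have $\M(\vu,\vv)=\int_\Omega\bA\nabla\vu:\nabla\vv$, where the tensor field $\bA$ is measurable, symmetric, bounded and uniformly positive definite.
\end{assumption}

\begin{example}[anisotropic Dirichlet energy]\label{ex:dir}
Take $\bA\nabla\vu=\nabla\vu\,\mathbf M$ with a symmetric positive definite $d\times d$ matrix $\mathbf M$. This is the first model problem of \cite{DGXY}.
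\end{example}

\begin{example}[two-constant Frank energy]
For $d=m=3$ and $\Gamma_D=\partial\Omega$, the density $k_1(\operatorname{div}\vu)^2+k_2|\operatorname{curl}\vu|^2$ satisfies Assumption \ref{as:energy} after adding the null Lagrangian $\min(k_1,k_2)(|\nabla\vu|^2-(\operatorname{div}\vu)^2-|\operatorname{curl}\vu|^2)$.
\end{example}

Let $\N_T$ be the set of Lagrange nodes of an element $T$, and let $I_h$ be the nodal interpolation operator. Given boundary data $\vu_{D,h}$, we set
\[
\Ad_h:=\{\vu\in\vu_{D,h}+V_h^0:|\vu|=1\text{ at all nodes}\},\qquad
\F_\vu:=\{\vv\in V_h^0:\vv\cdot\vu=0\text{ at all nodes}\}.
\]

\subsection{Nodal operations and the flow metric}

Unless we say otherwise, \emph{products and other nonlinear expressions in finite element functions are evaluated at the nodes and then interpolated}. For instance, $\Pi\vw:=\vw/|\vw|$ is the nodal projection. For finite element functions with any number of components we define
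\[
|\vv|_T^2:=h_T^{d-2}\sum_{\{z,z'\}\subset\N_T}|\vv(z)-\vv(z')|^2,\qquad\|\vv\|_h^2:=\sum_{T\in\mathcal T_h}|\vv|_T^2,
\]
and we write $(\cdot,\cdot)_h$ for the associated inner product. Its matrix has the sparsity of the stiffness matrix. By scaling, $|\vv|_T$ is uniformly equivalent to $\|\nabla\vv\|_{L^2(T)}$. Likewise, if $\M_T$ denotes the contribution of $T$ to $\M$, there are $\kappa_0,\kappa>0$ independent of $h$ such that
\begin{equation}\label{eq:kappa}
\kappa_0|\vv|_T^2\le\M_T(\vv,\vv)\le\kappa\,h_T^{d-2}\sum_{z\in\N_T}|\vv(z)-\vv(z_0)|^2\le\kappa|\vv|_T^2
\end{equation}
for all $T$ and all $z_0\in\N_T$. The definition also gives, for scalar $f$ and $1$-Lipschitz $F$,
\begin{equation}\label{eq:rules}
|f\vv|_T\le\max_{\N_T}|f|\;|\vv|_T+\max_{\N_T}|\vv|\;|f|_T,\qquad\|F(\vv)\|_h\le\|\vv\|_h .
\end{equation}
We measure stationarity of $\vy\in\Ad_h$ by
\[
\res(\vy):=\sup\{\M(\vy,\vf):\vf\in\F_\vy,\ \|\vf\|_h\le1\}.
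\]
Generic constants $C$ never depend on $h$ or on the iteration index.

\section{Stability of the projection step}\label{sec:proj}
\subsection{Key inequality}

Shrinking a field by a variable factor has two effects on its energy. The size of the factor produces a gain, and its oscillation produces an error. The next lemma shows that the gain absorbs the dangerous part of the error.

\begin{lemma}\label{lem:key}
Let $\vu\in V_h$ satisfy $|\vu|\le b$ at the nodes. Let $\eta$ be a scalar finite element function with nonnegative nodal values, and put $\vw:=(1+\eta^2)^{1/2}\vu$. Then for every $T$, with $\eta_T:=\max_{\N_T}\eta$,
\begin{align}
\M_T(\vu,\vu)&\le\M_T(\vw,\vw)+\kappa b^2|\eta|_T^2,\label{eq:key1}\\
\big(1+\tfrac12\eta_T^2\big)\M_T(\vu,\vu)&\le\M_T(\vw,\vw)+2\kappa b^2|\eta|_T^2.\label{eq:key2}
\end{align}
\end{lemma}
\begin{proof}
Put $\rho:=(1+\eta^2)^{1/2}$ and $\rho_T:=(1+\eta_T^2)^{1/2}$. On $T$ we have $\vw=\rho_T\vu-\vc$ with $\vc:=(\rho_T-\rho)\vu$. Choose $z_0\in\N_T$ with $\eta(z_0)=\eta_T$. Then $\vc(z_0)=\bz$, and the convexity of $t\mapsto(1+t^2)^{1/2}$ gives
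\begin{equation}\label{eq:cbound}
|\vc(z)|\le b\,\frac{\eta_T}{\rho_T}\big(\eta(z_0)-\eta(z)\big)\qquad\text{for }z\in\N_T.
\end{equation}
Write $a^2:=\M_T(\vu,\vu)$ and $S^2:=\kappa b^2|\eta|_T^2$. By \eqref{eq:kappa}, $\M_T(\vc,\vc)^{1/2}\le\eta_TS/\rho_T$. Therefore
\[
\M_T(\vw,\vw)\ge\rho_T^2a^2-2\rho_Ta\,\M_T(\vc,\vc)^{1/2}\ge a^2+\eta_T^2a^2-2\eta_TaS .
\]
The bounds $2\eta_TaS\le\eta_T^2a^2+S^2$ and $2\eta_TaS\le\frac12\eta_T^2a^2+2S^2$ give the two claims.
\end{proof}

\subsection{Unit length constraints}

\begin{thm}[Stable projection]\label{thm:proj}
For all $\vu\in\Ad_h$ and all $\vv\in\F_\vu$, we have $\Pi(\vu+\vv)\in\Ad_h$ and
\begin{equation}\label{eq:proj}
E[\Pi(\vu+\vv)]\le E[\vu+\vv]+\frac\kappa2\|\vv\|_h^2 .
\end{equation}
\end{thm}
\begin{proof}
At the nodes, $|\vu+\vv|^2=1+|\vv|^2$. Apply \eqref{eq:key1} to $\Pi(\vu+\vv)$ with $b=1$ and $\eta=|\vv|$. Then sum over $T$ and use the second bound in \eqref{eq:rules}.
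\end{proof}

Consider now the classical scheme. Let $b_n$ be bilinear forms with $b_n(\vv,\vv)\ge0$, and let $\theta,s>0$. Given $\vu^{n-1}\in\Ad_h$, compute $\vv^n\in\F_{\vu^{n-1}}$ and $\vu^n$ from
\begin{equation}\label{eq:theta}
b_n(\vv^n,\vf)+\M(\vu^{n-1}+\theta s\vv^n,\vf)=0\quad\text{for all }\vf\in\F_{\vu^{n-1}},\qquad\vu^n:=\Pi(\vu^{n-1}+s\vv^n).
\end{equation}
This covers the $L^2$ and $H^1$ gradient flows. Since $b_n$ need not be symmetric, it also covers the Landau--Lifshitz--Gilbert scheme of \cite{Al08}.

\begin{cor}[No angle condition]\label{cor:theta}
Put $\theta_0:=\frac12(1+\kappa/\kappa_0)$. The iterates of \eqref{eq:theta} satisfy
\[
E[\vu^n]+s\,b_n(\vv^n,\vv^n)+(\theta-\theta_0)s^2\M(\vv^n,\vv^n)\le E[\vu^{n-1}].
\]
In particular, the energy is non-increasing for every $s>0$ if $\theta\ge\theta_0$. If $b_n=\M$, it is non-increasing for every $\theta>0$, provided $s\le1/\theta_0$.
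\end{cor}
\begin{proof}
Testing \eqref{eq:theta} with $s\vv^n$ gives
\[
E[\vu^{n-1}+s\vv^n]+s\,b_n(\vv^n,\vv^n)+(\theta-\tfrac12)s^2\M(\vv^n,\vv^n)=E[\vu^{n-1}].
\]
Combine this with \eqref{eq:proj} and \eqref{eq:kappa}.
\end{proof}

\begin{remark}[An explicit constant]
Take linear elements on triangles and the isotropic Dirichlet energy. If $\beta$ is the angle of $T$ at $z_0$, then $|\nabla\vv|^2\sin^2\beta$ lies between $1-|\cos\beta|$ and $1+|\cos\beta|$ times $\sum_{z\ne z_0}|\vv(z)-\vv(z_0)|^2/|z-z_0|^2$. Using this with \eqref{eq:cbound} in place of \eqref{eq:kappa}, one can take $\theta_0=\max_\beta(1-|\cos\beta|)^{-1}$, the maximum being over all angles of the mesh.
\end{remark}

\subsection{General pointwise constraints}

For other targets we supply the gain of Lemma \ref{lem:key} through a weight in the metric. Let $N\subset\R^m$ be a smooth compact submanifold without boundary. Choose $\varrho>0$ such that the nearest point projection $\pi_N$ is smooth on the closed $\varrho$-neighborhood of $N$. We allow
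\[
E[\vu]=\frac12\int_\Omega\bA(x,\vu(x))\nabla\vu:\nabla\vu\,dx,
\]
where $\bA$ is symmetric, positive semidefinite, and of class $C^2$ in its second argument, with bounds that are uniform in $x$ on bounded sets. This includes the full Oseen--Frank energy. For $\vu\in V_h$ with nodal values in $N$, let $\F_\vu$ consist of the $\vv\in V_h^0$ that are tangential at the nodes. Define
\[
\mathcal R(\vu,\vv):=\pi_N\Big(\vu+\frac{\vv}{(1+|\vv|^2/\varrho^2)^{1/2}}\Big),\qquad
(\vv,\vf)_\vu:=(\vv,\vf)_h+\sum_T|\vu|_T^2\sum_{z\in\N_T}\vv(z)\cdot\vf(z).
\]

\begin{thm}\label{thm:general}
There is a constant $L$, independent of $h$, such that for all such $\vu$ and all $\vv\in\F_\vu$,
\begin{equation}\label{eq:general}
E[\mathcal R(\vu,\vv)]\le E[\vu]+\delta E[\vu](\vv)+\frac L2\|\vv\|_\vu^2 .
\end{equation}
Consequently, let $\mathbf g^n\in\F_{\vu^n}$ solve $(\mathbf g^n,\vf)_{\vu^n}=\delta E[\vu^n](\vf)$ for all $\vf\in\F_{\vu^n}$, and put $\vu^{n+1}:=\mathcal R(\vu^n,-\mathbf g^n/L)$. Then the constraint holds at every node, the energy is non-increasing, and $\sum_{n\ge0}\|\mathbf g^n\|_{\vu^n}^2\le2LE[\vu^0]$.
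\end{thm}
\begin{proof}
For $a\in N$ and $v\in\R^m$, put $c(a,v):=\mathcal R(a,v)-a-P(a)v$, where $P(a)$ is the orthogonal projection onto $T_aN$. This smooth function vanishes to second order at $v=0$. It grows at most linearly in $v$, and so does its derivative in $a$, while its derivative in $v$ is bounded. Hence, for $|v|,|v'|\le\tau$,
\[
|c(a,v)|\le C\tau\min(\tau,1),\qquad|c(a,v)-c(a',v')|\le C\min(\tau,1)\big(|v-v'|+\tau|a-a'|\big).
\]
Fix $T$, and set $\tau:=\max_{\N_T}|\vv|$ and $S:=|\vv|_T+\tau|\vu|_T$. Then $\vu^+:=\mathcal R(\vu,\vv)=\vu+\vv+\vc$ with $|\vc|_T\le C\min(\tau,1)S$. Both $\vu$ and $\vu^+$ are uniformly bounded, so pointwise on $T$,
\[
\bA(\vu^+)=\bA(\vu)+O(\tau),\qquad\bA(\vu^+)=\bA(\vu)+\bA'(\vu)\vv+O(\tau^2).
\]
Expand $\int_T\bA(\vu^+)\nabla\vu^+:\nabla\vu^+$. The terms that are neither constant nor linear in $\vv$ are bounded by
\[
C\big(\tau^2|\vu|_T^2+\tau|\vu|_T|\vv|_T+|\vu|_T|\vc|_T+|\vv+\vc|_T^2\big)\le CS^2 .
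\]
Summing over $T$ gives \eqref{eq:general}. The choice $\vv=-\mathbf g^n/L$ lowers the energy by at least $\|\mathbf g^n\|_{\vu^n}^2/(2L)$, which proves the rest.
\end{proof}

\section{Accelerated flows with exact constraints}\label{sec:acc}
\subsection{The scheme and its stability}

We return to unit vector fields and Assumption \ref{as:energy}. One could add inertia to \eqref{eq:theta}, but the stabilizing term would then act as a fixed friction and damp the momentum. We instead arrange for the projection error to be governed by the \emph{change} of the velocity and by terms of higher order. Put
\[
\langle\vv,\vf\rangle:=s^{-2}(\vv,\vf)_h+\tfrac12\M(\vv,\vf).
\]
Given a position $\vu^{n-1}$ and a momentum $\vp^{n-1}$, set $\hat\vu^{n-1}:=\vu^{n-1}+\frac12\vp^{n-1}$. Compute $\vq^n\in\F_{\hat\vu^{n-1}}$ such that
\begin{equation}\label{eq:step}
\langle\vq^n-\vp^{n-1},\vf\rangle+\gamma_n\langle\vq^n,\vf\rangle+\M(\hat\vu^{n-1},\vf)=0\qquad\text{for all }\vf\in\F_{\hat\vu^{n-1}} .
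\end{equation}
This problem is linear, symmetric and coercive. With $\vq^n\approx\vp^n\approx s\dot\vu(ns)$ and $\gamma_n=\alpha/n$, it is a formal discretization of \eqref{eq:flow}. A constant $\gamma_n$ corresponds to the heavy-ball method \cite{Po64}. The full method is Algorithm \ref{alg:main}.

\begin{algorithm}[ht]
(0) \textbf{Input}: $\vu^0\in\Ad_h$, $s>0$, and damping parameters $0\le\gamma_n\le\alpha$. \textbf{Set} $\vp^0=\bz$, $\vy^0=\vu^0$ and $n=1$.\\
(1) \textbf{Solve} \eqref{eq:step} for $\vq^n$, and set $\vw^n=\vu^{n-1}+\vq^n$.\\
(2) \textbf{Update} at the nodes: $\vp^n=\vq^n/|\vw^n|$ and $\vu^n=(1+\frac12|\vp^n|^2)^{1/2}\,\Pi\vw^n$.\\
(3) \textbf{Output} $\vy^n=\Pi\hat\vu^n$. \textbf{Set} $n\to n+1$ and \textbf{continue} with step (1).
\caption{Accelerated gradient flow with exact unit length constraint}\label{alg:main}
\end{algorithm}

The iterates of the method are the $\vy^n$; the fields $\vu^n$ and $\vp^n$ are auxiliary. We define the total energy $\En_n:=E[\vu^n]+\frac1{2s^2}\|\vp^n\|_h^2$, so that $\En_0=E[\vu^0]$.

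\begin{thm}\label{thm:stab}
Let $32\kappa s^2\le1$. For every $\vu^0\in\Ad_h$, Algorithm \ref{alg:main} is well defined and has the following properties, with $C$ depending only on $\kappa_0$, $\kappa$ and $\alpha$.\\
(a) \textup{(Exact constraint).} For all $n$, we have $\vy^n\in\Ad_h$ and $E[\vy^n]\le CE[\vu^0]$.\\
(b) \textup{(Energy decay).} For all $n\ge1$, we have $\En_n+\gamma_n\langle\vq^n,\vq^n\rangle\le\En_{n-1}$.\\
(c) \textup{(Residual bound).} We have $\sum_{n\ge0}\res(\vy^n)^2\le Cs^{-2}E[\vu^0]$.\\
Thus an iterate with $\res(\vy^n)\le\varepsilon$ occurs within $CE[\vu^0]/(s\varepsilon)^2$ steps, on every mesh of the family.
\end{thm}
\begin{proof}
Fix $n$. Write $\vu,\vp$ for the old state, $\vu^+,\vp^+$ for the new one, and $\vd:=\vq-\vp$.

{\bf Step (i), two identities.} At the nodes, $|\vu|^2=1+\frac12|\vp|^2$ and $\vq\cdot\vu=-\frac12\vq\cdot\vp$. Hence
\begin{equation}\label{eq:length}
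|\vw|^2=1+\tfrac12|\vq|^2+\tfrac12|\vd|^2,\qquad\vw\cdot\vq=\tfrac12\vq\cdot(\vq+\vd).
\end{equation}
In particular, step (2) is well defined, and it preserves the Dirichlet values. Next, test \eqref{eq:step} with $\vq$. Since $\M(\vu+\frac12\vp,\vq)+\frac12\M(\vd,\vq)=E[\vw]-E[\vu]$, we obtain
\begin{equation}\label{eq:energyid}
E[\vw]+\frac1{2s^2}\big(\|\vq\|_h^2+\|\vd\|_h^2\big)+\gamma_n\langle\vq,\vq\rangle=\En_{n-1}.
\end{equation}

{\bf Step (ii), the dissipated quantity.} Introduce the nodal variables
\[
X=(X_1,X_2):=(\vq,\vd)/\sqrt2,\qquad R:=(1+|X|^2)^{1/2}=|\vw|,\qquad Z=(Z_1,Z_2):=X/R .
\]
Then $|Z|<1$ and $\vp^+=\sqrt2Z_1$. Put
\[
\Delta:=\|\vq\|_h^2+\|\vd\|_h^2-\|\vp^+\|_h^2=2\big(\|X\|_h^2-\|Z_1\|_h^2\big).
\]
Regard $Z$ as a function of $X\in\R^{2m}$. Its derivative is symmetric with eigenvalues $R^{-1}$ and $R^{-3}$, so $|dZ|^2\le R^{-2}|dX|^2=(1-|Z|^2)|dX|^2$. We claim that for every locally Lipschitz function $f$ of $X$,
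\begin{equation}\label{eq:principle}
|df|^2\le K\big(|dZ_2|^2+|Z|^2|dX|^2\big)\quad\Longrightarrow\quad\|f(X)\|_h^2\le\tfrac K2\Delta .
\end{equation}
Indeed, the hypothesis makes $X\mapsto(Z_1,K^{-1/2}f)$ a $1$-Lipschitz map, and \eqref{eq:rules} applies.

We use \eqref{eq:principle} with $f=Z_2$ and with $f=X-Z$. For the latter, $|df|\le(1-R^{-3})|dX|\le\frac32|Z|^2|dX|$. This gives
\begin{equation}\label{eq:dbound}
\Delta\ge0,\qquad\|\vd\|_h^2\le C\Delta .
\end{equation}

{\bf Step (iii), energy decay.} Since $|\vu^+|^2=1+|Z_1|^2\le2$, we have $\vw=(1+\eta^2)^{1/2}\vu^+$ with
\[
\eta=g\,|Y|,\qquad g:=(1+|Z_1|^2)^{-1/2},\qquad Y:=(Z_2,|X||Z|),\qquad|Y|^2=|X|^2-|Z_1|^2 .
\]
Here $g\le1$, $|Y|\le|X|$, $|dg|\le|dX|/(2R)$ and $|dY|\le|dZ_2|+2|Z||dX|$. Thus
\[
|d\eta|\le|dZ_2|+\tfrac52|Z||dX|,
\]
and \eqref{eq:principle} with $K=8$ yields $\|\eta\|_h^2\le4\Delta$. Now \eqref{eq:key2} with $b^2=2$ gives
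\[
E[\vu^+]+\frac14\sum_T\eta_T^2\M_T(\vu^+,\vu^+)\le E[\vw]+8\kappa\Delta\le E[\vw]+\frac{\Delta}{4s^2}.
\]
Together with \eqref{eq:energyid}, this shows
\begin{equation}\label{eq:law}
\frac{\Delta}{4s^2}+\gamma_n\langle\vq,\vq\rangle+\frac14\sum_T\eta_T^2\M_T(\vu^+,\vu^+)\le\En_{n-1}-\En_n,
\end{equation}
which implies (b).

{\bf Step (iv), the final normalization.} Let $\ell:=|\hat\vu^n|=|\vu^++\frac12\vp^+|$. By \eqref{eq:length},
\[
\ell^2=1+\tfrac32|Z_1|^2+(1+|Z_1|^2)^{1/2}Z_1\cdot(Z_1+Z_2).
\]
For $|Z|\le1$ the right-hand side is at least $1+\frac52|Z_1|^2-|Z_1|\ge\frac9{10}$. So $\vy^n$ is well defined and belongs to $\Ad_h$. Moreover, $\chi:=1-1/\ell$ is a smooth function of $Z$ on the closed unit ball, and it vanishes to second order at $Z=0$. Two consequences follow. First, \eqref{eq:principle} applies to $\chi$ and to $\chi Z_1$. Second, $|\chi|\le C|X||Z|\le C\eta$. Since $\hat\vu^n-\vy^n=\chi\vu^++\chi Z_1/\sqrt2$, the bounds \eqref{eq:rules}, \eqref{eq:kappa} and \eqref{eq:law} give
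\begin{equation}\label{eq:close}
\|\hat\vu^n-\vy^n\|_h^2\le C\Big(\Delta+\sum_T\eta_T^2|\vu^+|_T^2\Big)\le C(\En_{n-1}-\En_n).
\end{equation}
We also have $\|\hat\vu^n\|_h^2\le C\En_n$, so (a) follows.

{\bf Step (v), residuals.} Since $\F_{\vy^{n-1}}=\F_{\hat\vu^{n-1}}$, equation \eqref{eq:step} gives
\[
\res(\vy^{n-1})\le\kappa\|\hat\vu^{n-1}-\vy^{n-1}\|_h+2s^{-2}\big(\|\vd\|_h+\gamma_n\|\vq\|_h\big).
\]
By \eqref{eq:dbound}, \eqref{eq:law} and $\gamma_n\le\alpha$, the square of the second term is at most $Cs^{-2}(\En_{n-1}-\En_n)$. The first term vanishes for $n=1$ and is controlled by \eqref{eq:close} for $n\ge2$. Summing over $n$ proves (c).
\end{proof}

\subsection{Convergence and error estimates}

In this subsection $\Gamma_D=\partial\Omega$, and $s$ is fixed with $32\kappa s^2\le1$. We call a unit vector field $\vu\in H^1(\Omega;\R^m)$ \emph{stationary} if $\M(\vu,\vf)=0$ for all $\vf\in H_0^1(\Omega;\R^m)$ with $\vf\cdot\vu=0$ a.e. The classical compactness argument \cite{Al97,Ba05} now applies without any condition on the angles or any coupling of $s$ and $h$.

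\begin{cor}
In the setting of Example \ref{ex:dir}, let $h\to0$ and $\vu_h^0\rightharpoonup\vu_D$ in $H^1$. Let $\vy_h$ be the first iterate with $\res(\vy_h)\le\varepsilon_h$, where $\varepsilon_h\to0$. Then $(\vy_h)$ is bounded in $H^1$, and every weak accumulation point $\vy$ is stationary and has the trace of $\vu_D$.
\end{cor}
\begin{proof}
In this proof all products are pointwise. The bound follows from Theorem \ref{thm:stab}(a), and the trace passes to the weak limit. Since $\||\vy_h|^2-1\|_{L^2}\le Ch\|\nabla\vy_h\|_{L^2}$, we have $|\vy|=1$.

Let $\xi\in C_c^\infty(\Omega;\R^{m\times m})$ be skew-symmetric. Then $I_h(\xi\vy_h)\in\F_{\vy_h}$. Interpolation and inverse estimates give $\|\xi\vy_h-I_h(\xi\vy_h)\|_{H^1}\le Ch\|\vy_h\|_{H^1}$. Hence
\[
\M(\vy_h,\xi\vy_h)=\sum_{i,j}\mathbf M_{ij}\int_\Omega\partial_i\vy_h\cdot(\partial_j\xi)\vy_h\to0 .
\]
The integrals converge, so $\M(\vy,\xi\vy)=0$. By density this extends to bounded skew-symmetric $\xi\in H_0^1$. For bounded tangential $\vf$, take $\xi=\vf\otimes\vy-\vy\otimes\vf$. The general case follows by truncation.
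\end{proof}

For the error estimate we make the following assumption.

\begin{assumption}\label{as:stable}
We have $k=1$, and $\bA$ is Lipschitz continuous. The field $\vu^*\in W^{2,\infty}(\Omega;\R^m)$ is stationary, with multiplier $\lambda:=-\vu^*\cdot\operatorname{div}(\bA\nabla\vu^*)$, and $\vu_{D,h}=I_h\vu^*$. For some $\mu>0$ and all $\vf\in H_0^1$ with $\vf\cdot\vu^*=0$,
\[
\M(\vf,\vf)-\int_\Omega\lambda|\vf|^2\ge\mu\,\M(\vf,\vf).
\]
\end{assumption}

We write $\bar\vu:=I_h\vu^*$, $\F:=\F_{\bar\vu}$ and $\|\vv\|_r:=\|\nabla\vv\|_{L^r}$. The conjugate exponent of $r$ is $r'$. We need a discrete estimate of Meyers type, whose proof is in Appendix \ref{app}.

\begin{lemma}\label{lem:meyers}
There is an $r_0\in(2,4]$, independent of $h$, such that for every $r\in[2,r_0]$ and all $\vq\in\F$,
\[
\|\vq\|_r\le C_r\sup\{\langle\vq,\vf\rangle:\vf\in\F,\ \|\vf\|_{r'}\le1\}.
\]
\end{lemma}

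\begin{thm}[Accelerated error estimate]\label{thm:error}
Let Assumption \ref{as:stable} hold, and fix $\gamma_n=\gamma$ with $0<\gamma\le\frac s2\sqrt{\kappa_0\mu}$. There are $\delta,h_0,C>0$, independent of $h$ and $n$, with the following property. Suppose that $h\le h_0$ and that either\\
(a) $d=2$ and $\|\vu^0-\vu^*\|_{W^{1,4}}\le\delta$, or\\
(b) $d=3$, the meshes are quasi-uniform, and $\|\vu^0-\vu^*\|_{H^1}\le\delta h^{1/2}$.\\
Then the iterates of Algorithm \ref{alg:main} satisfy
\[
\|\vy^n-\vu^*\|_{H^1}\le C\big(h+(1+\gamma)^{-n/4}\big)\qquad\text{for all }n\ge0 .
\]
\end{thm}
\begin{proof}
{\bf Step (i), consistency and the discrete Hessian.} For $\vv,\vf\in V_h^0$, define the symmetric form
\[
H(\vv,\vf):=\M(\vv,\vf)-\M\big(\bar\vu,I_h((\vv\cdot\vf)\bar\vu)\big).
\]
Since $\nabla\bar\vu$ is bounded, \eqref{eq:rules} and H\"older's inequality bound each of its two terms by $C\|\vv\|_r\|\vf\|_{r'}$.

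In the rest of this step, products are pointwise. For $\boldsymbol\zeta\in V_h^0$ we have
\[
\M(\bar\vu,\boldsymbol\zeta)=\int_\Omega\lambda\,\vu^*\cdot\boldsymbol\zeta+O(h\|\boldsymbol\zeta\|_1).
\]
If $\vf\in\F$, then $\vu^*\cdot\vf$ vanishes at the nodes. Since $\vf$ is piecewise affine, this gives $\|\vu^*\cdot\vf\|_{W^{1,a}}\le Ch\|\vf\|_a$ for $a=1,2$. Hence
\begin{equation}\label{eq:consistency}
|\M(\bar\vu,\vf)|\le Ch\|\vf\|_1\qquad\text{for }\vf\in\F .
\end{equation}
The choice $\boldsymbol\zeta=I_h(|\vf|^2\vu^*)$ gives $H(\vf,\vf)=\M(\vf,\vf)-\int_\Omega\lambda|\vf|^2+O(h\|\vf\|_2^2)$. Apply Assumption \ref{as:stable} to $\vf-(\vu^*\cdot\vf)\vu^*$. For small $h$ we get $H(\vf,\vf)\ge\frac\mu2\M(\vf,\vf)$.

For an upper bound, expand \eqref{eq:proj} with $\vu=\bar\vu$ and $\vv=t\vf$ to second order in $t$. This gives $H(\vf,\vf)\le2\kappa\|\vf\|_h^2$. Since $s^{-2}\|\vf\|_h^2\le\langle\vf,\vf\rangle\le2s^{-2}\|\vf\|_h^2$, the eigenvalues $\nu$ of $H$ on $\F$ with respect to $\langle\cdot,\cdot\rangle$ satisfy
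\begin{equation}\label{eq:spectrum}
\gamma^2\le\nu\le\tfrac1{16}.
\end{equation}

{\bf Step (ii), the linearized iteration.} Let $P:V_h^0\to\F$ be the orthogonal projection at each node. For $x=(\ve,\vp)\in(V_h^0)^2$, put $\Lin x:=(P\ve+\bar\vq,\bar\vq)\in\F^2$, where $\bar\vq\in\F$ solves
\begin{equation}\label{eq:linear}
\langle(1+\gamma)\bar\vq-\vp,\vf\rangle+H(\ve+\tfrac12\vp,\vf)=0\qquad\text{for all }\vf\in\F .
\end{equation}
By Lemma \ref{lem:meyers}, $\Lin$ is bounded uniformly in $h$ for $\|\cdot\|_2$ and for $\|\cdot\|_{r_0}$.

On $\F^2$, the map $\Lin$ decouples along the eigenvectors of $H$ into the scalar recursions
\[
(1+\gamma)p^+=(1-\tfrac\nu2)p-\nu e,\qquad e^+=e+p^+ .
\]
Each has determinant $(1-\frac\nu2)/(1+\gamma)$. The quadratic form
\[
(1+\gamma)(e^+p-p^+e)=\nu e^2+(\gamma-\tfrac\nu2)ep+(1-\tfrac\nu2)p^2
\]
is therefore multiplied by this determinant in every step. By \eqref{eq:spectrum}, $|\gamma-\frac\nu2|\le\sqrt\nu$, so the form is uniformly equivalent to $\nu e^2+p^2$. We conclude that $\|\Lin^nx\|_2\le C(1+\gamma)^{-n/2}\|x\|_2$.

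We also have $\|\Lin^nx\|_{r_0}\le K^n\|x\|_{r_0}$, with $K$ independent of $h$. Compose $\Lin^n$ with the Scott--Zhang projection \cite{SZ} and interpolate between $W_0^{1,2}$ and $W_0^{1,r_0}$. For $r>2$ close enough to $2$, independently of $h$, we obtain
\begin{equation}\label{eq:decay}
\|\Lin^nx\|_r\le C(1+\gamma)^{-n/3}\|x\|_r .
\end{equation}
In case (a) we fix such an $r$ and put $\omega:=1$. In case (b) we put $r:=2$ and $\omega:=h^{-1/2}$.

{\bf Step (iii), the nonlinear remainder.} Let $f$ and $\vv$ be finite element functions vanishing on $\partial\Omega$. Their nodal product satisfies
\begin{equation}\label{eq:algebra}
\|f\|_{L^\infty}\le C\omega\|f\|_r,\qquad\|f\vv\|_a\le C\omega\|f\|_r\|\vv\|_a\quad\text{for }a\in\{r,r'\}.
\end{equation}
This follows from \eqref{eq:rules}, together with the Sobolev embeddings in case (a) and with an inverse estimate from $L^6$ in case (b). Nodal multiplication by the components of $\bar\vu$ is uniformly bounded in these norms.

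Put $x^n:=(\vu^n-\bar\vu,\vp^n)$. Write $x^{n-1}=x=(\ve,\vp)$ and $\hat\ve:=\ve+\frac12\vp$, and suppose that $\omega\|x\|_r$ is small. The nodal map
\[
J\vf:=\vf-(\vf\cdot\mathbf g)\bar\vu,\qquad\mathbf g:=\frac{\hat\ve}{1+\bar\vu\cdot\hat\ve},
\]
is a bijection from $\F$ onto $\F_{\hat\vu^{n-1}}$. By \eqref{eq:algebra} and the geometric series,
\[
\|\mathbf g-\hat\ve\|_r\le C\omega\|x\|_r^2,\qquad\|J\vf-\vf\|_a\le C\omega\|x\|_r\|\vf\|_a .
\]
Write $\vq^n=J\tilde\vq$ and test \eqref{eq:step} with $J\vf$. Using \eqref{eq:consistency} and the bound on the second term of $H$, we find
\[
\big|\langle(1+\gamma)\tilde\vq-\vp,\vf\rangle+H(\hat\ve,\vf)\big|\le C\big(h+\omega\|x\|_r(\|x\|_r+\|\tilde\vq\|_r)\big)\|\vf\|_{r'} .
\]
Subtract \eqref{eq:linear}, apply Lemma \ref{lem:meyers}, and absorb the term containing $\tilde\vq$. This gives
\[
\|\vq^n-\bar\vq\|_r\le C(h+\omega\|x\|_r^2).
\]
Step (2) of the algorithm is an analytic nodal function of $(\ve,\vq^n)$. Its linear part is $(P(\ve+\vq^n),\vq^n)$, and \eqref{eq:algebra} bounds the higher terms of its power series. Since $\omega h\to0$, we conclude for small $h$ that
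\begin{equation}\label{eq:remainder}
\|x^n-\Lin x^{n-1}\|_r\le C\big(h+\omega\|x^{n-1}\|_r^2\big).
\end{equation}

{\bf Step (iv), conclusion.} By \eqref{eq:decay}, the norm $\|x\|_*:=\sup_{j\ge0}(1+\gamma)^{j/3}\|\Lin^jx\|_r$ is uniformly equivalent to $\|x\|_r$. It satisfies $\|\Lin x\|_*\le(1+\gamma)^{-1/3}\|x\|_*$. By \eqref{eq:remainder}, there is a $\delta_1>0$ such that
\[
\omega\|x^{n-1}\|_*\le\delta_1\quad\Longrightarrow\quad\|x^n\|_*\le(1+\gamma)^{-1/4}\|x^{n-1}\|_*+Ch .
\]
For small $\delta$ and $h_0$, the premise holds for $x^0$ and is preserved in every step. Hence $\|x^n\|_r\le C(h+(1+\gamma)^{-n/4})$. Finally, $\|\vy^n-\bar\vu\|_r\le C\|x^n\|_r$ by \eqref{eq:algebra}, and $\|\bar\vu-\vu^*\|_{H^1}\le Ch$.
\end{proof}

\begin{remark}
With the largest admissible $s$ and $\gamma$, we have $\gamma=\frac12(\kappa_0\mu/(32\kappa))^{1/2}$. The error is then $\mathcal O(h)$ after $\mathcal O((\kappa/(\kappa_0\mu))^{1/2}|\log h|)$ linear solves. This is the square-root dependence on the conditioning that acceleration is meant to deliver. By contrast, a violation bound $\mathcal O(s^j)$ guarantees the level $h$ only for $s\lesssim h^{1/j}$, which means at least of the order of $h^{-1/j}$ steps per unit of pseudo time.
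\end{remark}

\section{Metric constraints for plates}\label{sec:plates}
\subsection{Stability of the accelerated scheme}

Let $d=2$ and let the meshes be quasi-uniform. We use discrete Kirchhoff triangles as in \cite{Ba13}. An element $\vu\in U_h$ is determined by the degrees of freedom $\vu(z)\in\R^3$ and $\nabla\vu(z)\in\R^{3\times2}$ at the vertices $z$. Its discrete gradient $\nabla_h\vu$ is continuous and piecewise quadratic, and equals $\nabla\vu(z)$ at the vertices. At the midpoint of an edge $[z_1,z_2]$ with unit tangent $\mathbf t$ pointing to $z_2$, it equals
\begin{equation}\label{eq:dkt}
\Phi+\frac32\Big(\frac{\vu(z_2)-\vu(z_1)}{|z_2-z_1|}-\Phi\mathbf t\Big)\otimes\mathbf t,\qquad\Phi:=\tfrac12\big(\nabla\vu(z_1)+\nabla\vu(z_2)\big).
\end{equation}
Let $U_h^0$ be the subspace whose degrees of freedom vanish on $\Gamma_D$.

In this section $\|\vu\|_h:=\|\nabla\nabla_h\vu\|_{L^2}$, and $\M$ is any symmetric form such that $\M(\vu,\vu)$ is uniformly equivalent to $\|\vu\|_h^2$. This includes the prestrained bending energy of \cite{DGXY}. Let $A$ be a continuous field of symmetric positive definite matrices on $\overline\Omega$, and put $B(\vu,\vv):=\frac12(\nabla\vu^T\nabla\vv+\nabla\vv^T\nabla\vu)$. The sets $\Ad_h$ and $\F_\vu$ are now defined by $B(\vu,\vu)=A$ and $B(\vu,\vv)=0$ at the vertices, together with the boundary conditions.

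Given positive definite matrices $G(z)$, we define $\Pi_G\vw$ as follows. It keeps the values $\vw(z)$ and replaces each $\nabla\vw(z)$ by
\[
F(F^TF)^{-1/2}G^{1/2},\qquad F:=\nabla\vw\,G^{-1/2}.
\]
Then $B(\Pi_G\vw,\Pi_G\vw)=G$ at the vertices.

\begin{lemma}\label{lem:polar}
Suppose that $B(\vw,\vw)=G+\frac12B(\vv,\vv)$ at the vertices, where $\vv\in U_h^0$ and the eigenvalues of $G$ lie in a fixed compact subset of $(0,\infty)$. Then $\Pi_G\vw-\vw\in U_h^0$ and
\[
\|\Pi_G\vw-\vw\|_h\le Ch^{-1}\|\vv\|_h^2 .
\]
\end{lemma}
\begin{proof}
Since $F^TF\ge I$, we have $|F-F(F^TF)^{-1/2}|=|(F^TF)^{1/2}-I|\le\frac12|F^TF-I|$. So the gradient at $z$ changes by at most $C|\nabla\vv(z)|^2$. Scaling and the embedding $H^1\subset L^4$ give
\begin{equation}\label{eq:l4}
\|\Pi_G\vw-\vw\|_h^2\le C\sum_z|\nabla\vv(z)|^4\le Ch^{-2}\|\nabla_h\vv\|_{L^4}^4\le Ch^{-2}\|\vv\|_h^4 .\qedhere
\end{equation}
\end{proof}

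We keep steps (0) and (1) of Algorithm \ref{alg:main}, and replace steps (2) and (3) by
\begin{equation}\label{eq:plateupdate}
\vp^n:=\vq^n,\qquad\vu^n:=\Pi_{A+\frac12B(\vq^n,\vq^n)}\vw^n,\qquad\vy^n:=\Pi_A\vu^n .
\end{equation}

\begin{thm}\label{thm:plates}
There is a $c>0$, independent of $h$, such that the following holds if $\vu^0\in\Ad_h$ and $s^2\le ch/(1+E[\vu^0])$.\\
(a) \textup{(Exact constraint).} For all $n$, we have $\vy^n\in\Ad_h$ and $E[\vy^n]\le\En_n\le E[\vu^0]$.\\
(b) \textup{(Energy decay).} For all $n\ge1$,
\[
\En_n+\frac1{4s^2}\|\vq^n-\vp^{n-1}\|_h^2+\gamma_n\langle\vq^n,\vq^n\rangle\le\En_{n-1}.
\]
(c) \textup{(Stationary limit).} If $\sum_n\gamma_n=\infty$, then a subsequence of $(\vy^n)$ converges to some $\vy\in\Ad_h$ with $\M(\vy,\vf)=0$ for all $\vf\in\F_\vy$.
\end{thm}
\begin{proof}
Assume inductively that $\En_{n-1}\le\En_0$, and put $\vd:=\vq^n-\vp^{n-1}$. The calculation behind \eqref{eq:length} and \eqref{eq:energyid} uses only bilinearity. Hence \eqref{eq:energyid} holds, and at the vertices
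\[
B(\vw^n,\vw^n)=G+\tfrac12B(\vd,\vd),\qquad G:=A+\tfrac12B(\vq^n,\vq^n).
\]
By \eqref{eq:energyid}, $E[\vw^n]\le\En_0$ and $h^{-1}(\|\vq^n\|_h^2+\|\vd\|_h^2)\le2c$. For $c\le1$, the last two inequalities in \eqref{eq:l4} then bound $G$ from above, and $G\ge A$. Lemma \ref{lem:polar} gives $\|\vu^n-\vw^n\|_h\le Ch^{-1}\|\vd\|_h^2\le C$. Thus, if $c$ is small,
\[
E[\vu^n]\le E[\vw^n]+C(1+\En_0^{1/2})h^{-1}\|\vd\|_h^2\le E[\vw^n]+\frac1{4s^2}\|\vd\|_h^2 .
\]
Together with \eqref{eq:energyid}, this proves (b) and closes the induction. The same argument for $\Pi_A\vu^n$ gives $E[\vy^n]\le E[\vu^n]+\frac1{4s^2}\|\vq^n\|_h^2$, which proves (a).

For (c), part (b) gives $\vq^{n+1}-\vq^n\to\bz$ and $\sum_n\gamma_n\|\vq^n\|_h^2<\infty$. So along a subsequence, $\vq^n$ and $\vq^{n+1}$ tend to $\bz$, and $\vu^n$, $\hat\vu^n$ and $\vy^n$ have a common limit $\vy\in\Ad_h$. The matrices $\nabla\vy(z)$ have rank two, so $\F_\vu$ depends continuously on $\vu$ near $\vy$. We can therefore pass to the limit in \eqref{eq:step}.
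\end{proof}

\subsection{Sharpness of the step size restriction}

The restriction $s\lesssim h^{1/2}$ is not caused by our choice of projection. The obstruction is the linearized Gauss equation, familiar from the hierarchy of plate models \cite{FJM}.

Take $A=I$ and the flat state $\vy_0(x)=(x,0)$. Fix $\varphi\in C_c^\infty(\Omega)$ with $\det D^2\varphi\not\equiv0$, and put $\vv:=(0,0,\varphi)$. The interpolant $\vv_h\in U_h^0$ of $\vv$ belongs to $\F_{\vy_0}$, and $\|\vv_h\|_h\le C$. Let $I_h^1$ denote piecewise affine interpolation of the vertex values.

\begin{thm}\label{thm:lower}
There are $\delta,c>0$, independent of $h$ and $s\in(0,1]$, such that every $\vy\in U_h$ with
\[
B(\vy,\vy)=I\text{ at all vertices},\qquad\|\nabla(I_h^1\vy-\vy_0-s\vv)\|_{L^2}\le\delta s
\]
satisfies $E[\vy]\ge c\,s^4/h^2$.
\end{thm}
\begin{proof}
Put $\bar\vy:=I_h^1\vy$. By \eqref{eq:dkt} and Simpson's rule, the mean of $\nabla_h\vy\,\mathbf t$ over an edge equals $\nabla\bar\vy\,\mathbf t$. Hence, on each element $T$ and for each of its vertices $z$,
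\[
|\nabla\bar\vy-\nabla\vy(z)|\le C\|\nabla\nabla_h\vy\|_{L^2(T)} .
\]
The matrices $\nabla\vy(z)$ have orthonormal columns, and $\|\nabla\bar\vy\|_{L^2}\le C$. Therefore
\begin{equation}\label{eq:strain}
\|\nabla\bar\vy^T\nabla\bar\vy-I\|_{L^1}\le Ch\|\vy\|_h .
\end{equation}
Write $\bar\vy=(x+\xi,\zeta)$, so that
\[
\nabla\bar\vy^T\nabla\bar\vy-I=\nabla\xi+\nabla\xi^T+\nabla\xi^T\nabla\xi+\nabla\zeta\otimes\nabla\zeta .
\]
Let $\chi:=\det D^2\varphi$ and $\Sigma:=\operatorname{cof}D^2\chi$. The field $\Sigma$ is symmetric, divergence free and compactly supported, so $\int_\Omega\Sigma:\nabla\xi=0$. Integration by parts gives $\int_\Omega\Sigma:\nabla\varphi\otimes\nabla\varphi=-2\|\chi\|_{L^2}^2$. By hypothesis, $\nabla\xi$ and $\nabla\zeta-s\nabla\varphi$ have $L^2$ norm at most $\delta s$. For small $\delta$ it follows that
\[
\Big|\int_\Omega\Sigma:(\nabla\bar\vy^T\nabla\bar\vy-I)\Big|\ge\big(2\|\chi\|_{L^2}^2-C\delta\big)s^2\ge\|\chi\|_{L^2}^2s^2 .
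\]
Comparing with \eqref{eq:strain} gives $\|\vy\|_h\ge cs^2/h$.
\end{proof}

\begin{remark}
Call a projection \emph{consistent} if, for small $s$ and $h$, it maps $\vy_0+s\vv_h$ to a point satisfying the hypotheses of Theorem \ref{thm:lower}. This asks only that the step be reproduced up to a small relative error. The map $\Pi_I$ is consistent, since it does not change vertex values. We have $E[\vy_0+s\vv_h]=\mathcal O(s^2)$, but the energy after any consistent projection is unbounded as $s^2/h\to\infty$. So, for velocities of unit size, $h^{1/2}$ is the largest possible order of the step, and Theorem \ref{thm:plates} attains it.
\end{remark}

\section{Conclusion}

For pointwise constraints, a stable projection step requires neither an angle condition nor a mesh-dependent step size. For unit vector fields, exact nodal constraints can moreover be combined with linear systems, an energy law and an accelerated convergence rate, all uniformly in the mesh. For plates, exact nodal constraints are compatible with an energy law for steps of order $h^{1/2}$, and consistent projections allow no more.

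Several questions remain. Theorem \ref{thm:error} is local and uses constant damping, and its neighborhood in three dimensions depends on $h$. For plates, we do not prove that the discrete stationary points converge to stationary isometries as $h\to0$. The constants in our step size bounds have not been optimized, and the schemes have not been tested numerically here.

\appendix
\section{Proof of Lemma \ref{lem:meyers}}\label{app}

We use two known results. First, on a bounded Lipschitz domain, the spaces $W_0^{1,a}$ and the spaces $W^{-1,a}$ with $1<a<\infty$ each form a complex interpolation scale \cite{JK}.

The second result is the quantitative form of \v{S}ne\u{\i}berg's theorem \cite[Appendix A]{ABES}. Let an operator between two complex interpolation scales be bounded at both endpoints and invertible at an interior index. Then it is invertible at all nearby indices. The size of the neighborhood and the bound on the inverses depend only on that index, the endpoint norms and the norm of the given inverse.

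\begin{proof}
Let $Q$ be the Scott--Zhang projection onto $V_h^0$ \cite{SZ}, followed by the nodal projection $P$ onto $\F$. Since $\nabla\bar\vu$ is bounded, \eqref{eq:rules} and Poincar\'e's inequality show that $Q$ is a projection of $W_0^{1,a}$ onto $\F$, bounded uniformly in $h$ for $a\in[4/3,4]$. Define
\[
S(\vv,\vf):=\langle Q\vv,Q\vf\rangle+\int_\Omega\nabla(\vv-Q\vv):\nabla(\vf-Q\vf).
\]
This form defines operators $W_0^{1,a}\to W^{-1,a}$ that are bounded uniformly in $h$, and it is uniformly coercive for $a=2$. By \v{S}ne\u{\i}berg's theorem, these operators are uniformly invertible for $a\in[2,r_0]$, with some $r_0>2$ independent of $h$. For $\vq\in\F$ we have $S(\vq,\vf)=\langle\vq,Q\vf\rangle$. Since $Q\vf\in\F$ and $\|Q\vf\|_{r'}\le C\|\vf\|_{r'}$, the claim follows.
\end{proof}

\end{document}
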